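\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{claim}{Claim}

\begin{document}
\title{The Erd\H{o}s--Rademacher problem and extremal graphs\\ for odd cycles of every length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $h(n,k)$ be the minimum number of cycles of length $k$ in a graph with $n$ vertices and $\lfloor n^2/4\rfloor+1$ edges. Rademacher (1941) determined $h(n,3)$, Erd\H{o}s (1969) treated pentagons, and Mubayi (2010) determined $h(n,k)$ for fixed odd $k$ and large $n$. In these results a complete bipartite graph with one extra edge is optimal. In this paper, we determine $h(n,k)$ for all odd $k$ once $n$ exceeds an absolute constant, and we find all extremal graphs when $k$ is large and $h(n,k)>0$. The answer changes at $k=(1+o(1))\sqrt{3n\log n}$. Below this length the bipartite construction is optimal, and above it the minimum comes from two cliques sharing a vertex.
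\end{abstract}

\section{Introduction}

Mantel's theorem states that a graph with $n$ vertices and more than $n^2/4$ edges contains a triangle. The same number of edges forces much longer cycles.

\begin{theorem}[Bondy \cite{Bondy}, Woodall \cite{Woodall}]\label{thm:BW}
A graph with $n$ vertices and more than $n^2/4$ edges contains a cycle of every length $k$ with $3\le k\le (n+3)/2$.
\end{theorem}

For odd $k$, complete bipartite graphs show that the edge condition is sharp. F\"uredi and Gunderson \cite{FG} described the graphs with the most edges and no $k$-cycle for all $n$ and all odd $k$. The Erd\H{o}s--Rademacher problem asks how many copies of a graph appear once its extremal number is exceeded. Write $c_k(G)$ for the number of $k$-cycles in $G$, and $(x)_r=x(x-1)\cdots(x-r+1)$.

\begin{definition}
Let $h(n,k)$ be the minimum of $c_k(G)$ over all graphs $G$ with $n$ vertices and $\lfloor n^2/4\rfloor+1$ edges.
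\end{definition}

Rademacher proved that $h(n,3)=\lfloor n/2\rfloor$. Erd\H{o}s \cite{E55} and Lov\'asz and Simonovits \cite{LS} extended this to more extra edges. Erd\H{o}s \cite{E69} took up longer odd cycles and obtained the bound $q(q-1)(q-2)$ for pentagons when $n=2q$. Every fixed odd length is covered by a theorem of Mubayi on color-critical graphs. For $k=2m+1$, put
\[
B=B(n,k)=(\lfloor n/2\rfloor)_m\,(\lceil n/2\rceil-2)_{m-1}.
\]
This is the number of $k$-cycles in the \emph{bipartite construction}, which is $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ with one edge added inside a largest part.

\begin{theorem}[Mubayi \cite{Mubayi}]\label{thm:Mubayi}
For every odd $k\ge3$ there is $n_0(k)$ such that $h(n,k)=B(n,k)$ for all $n\ge n_0(k)$.
\end{theorem}

Pikhurko and Yilma \cite{PY} studied larger numbers of extra edges, again for fixed $k$. These results rest on the removal lemma, so they reach only a small part of the range of Theorem~\ref{thm:BW}. A bound for all lengths was recently proved by Li, Xu and Zhou, who confirmed a conjecture of Hilton for large orders.

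\begin{theorem}[Li, Xu and Zhou \cite{LXZ}]
If $G$ is a Hamiltonian graph with $n\ge440$ vertices and at least $\lfloor n^2/4\rfloor+2$ edges, then $c_k(G)\ge n-k+2$ for $3\le k\le n$.
\end{theorem}

To our knowledge, the value of $h(n,k)$ was open for odd $k$ outside the range of Theorem~\ref{thm:Mubayi}. There a second construction competes with the first. Let $a_0=\lfloor n/2\rfloor+2$ and $b_0=\lceil n/2\rceil-1$. A \emph{clique construction} consists of $K_{a_0}$ and $K_{b_0}$ sharing one vertex, with any one edge of $K_{a_0}$ deleted if $n$ is even. It has $\lfloor n^2/4\rfloor+1$ edges, and its number of $k$-cycles is
\[
Q=Q(n,k)=\frac{(a_0)_k+(b_0)_k}{2k}-
\begin{cases}(a_0-2)_{k-2},&n\text{ even},\\0,&n\text{ odd}.\end{cases}
\]
Our result is that one of the two constructions is always optimal.

\begin{theorem}\label{thm:main}
There is a constant $k_0$ such that the following holds whenever $k$ is odd and $k_0\le k\le\lfloor n/2\rfloor+2$. Every graph $G$ with $n$ vertices and $\lfloor n^2/4\rfloor+1$ edges satisfies $c_k(G)\ge\min\{B,Q\}$, and every graph attaining equality is a bipartite or clique construction. Consequently, there is an absolute constant $n_0$ such that
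\[
h(n,k)=\min\{B(n,k),Q(n,k)\}
\]
for all $n\ge n_0$ and all odd $k\ge3$.
\end{theorem}

By Lemma~\ref{lem:est} below, the minimum passes from $B$ to $Q$ at $k=(1+o(1))\sqrt{3n\log n}$. In particular, the least admissible $n_0(k)$ in Theorem~\ref{thm:Mubayi} is $(1+o(1))k^2/(6\log k)$.

We close this section with an outline of the proof. An entropy count on a weighted reduced graph shows that a graph with at most $Q$ cycles of length $k$ is almost regular. For $k$ linear in $n$, it also shows that the graph is close to one of the constructions. That count loses a factor $e^{o(k)}$, which is too much when $k=o(n)$, because the two constructions are then distinguished on the scale $e^{k^2/n}$. In that range we use a self-avoiding random walk guided by the Perron eigenvector. The walk loses fewer choices to its own past when it spreads over all vertices than when it stays in a clique on half of them. Near the two constructions, we then show that every remaining defect increases the number of cycles.

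\section{Path and cycle estimates}

Until Section~\ref{sec:proof}, we consider a sequence of pairs $(n,k)$ with $k=2m+1\to\infty$ and $k\le\lfloor n/2\rfloor+2$. Asymptotic notation refers to this sequence, and implicit constants may depend on it. We pass to subsequences freely. In particular, $k/n\to\kappa\in[0,1/2]$, and $k$ is either \emph{long}, meaning $k\ge4\sqrt{n\log n}$ throughout, or \emph{short}, meaning $k<4\sqrt{n\log n}$ throughout. Logarithms are natural. Put
\[
p=n/2,\qquad g(z)=\int_0^1\log(1-zt)\,dt\quad(0\le z\le1).
\]
The function $g$ is continuous and strictly decreasing.

\begin{lemma}\label{lem:est}
The following estimates hold.
\begin{enumerate}
\item[(a)] If $\kappa=0$, then $B=\Theta(p^{k-2})e^{-(1/2+o(1))k^2/n}$ and $Q=\Theta(p^k/k)e^{-(1+o(1))k^2/n}$.
\item[(b)] We have $\log Q=k(\log p+g(2\kappa))+o(k)$. If $\kappa>0$, then $\log B=k(\log p+g(\kappa))+o(k)$.
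\item[(c)] If $k$ is long, then $n^{-5}Be^{-o(k^2/n)}>Q$.
\item[(d)] If $\kappa=0$ and $c>0$ is fixed, then $\Omega(p^k/k)e^{-(1-c)k^2/n}>\min\{B,Q\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\log(x)_r=r\log x+\sum_{i<r}\log(1-i/x)$. Expanding the logarithms gives (a), and comparing the sum with an integral gives (b). Part (c) follows from (a) if $\kappa=0$ and from (b) otherwise. The quantity in (d) exceeds $B$ if $k=O(\sqrt n)$, and exceeds $Q$ if $k^2/n\to\infty$.
\end{proof}

A \emph{competitor} is a sequence of graphs $G$ with $n$ vertices, $\lfloor n^2/4\rfloor+1$ edges and $c_k(G)\le\min\{B,Q\}$. A sequence of graphs is \emph{almost regular} if $\sum_v|d(v)-p|=o(n^2)$.

The \emph{core} $G'$ of an almost regular competitor is obtained by repeatedly deleting a vertex of degree less than $n/5$. Let $\ell$ be the number of deleted vertices. Only $o(n)$ vertices have original degree below $2n/5$, so no other vertex is deleted and $\ell=o(n)$. Thus $G'$ is almost regular and has minimum degree at least $n/5$. From $e(G')>n^2/4-\ell n/5$ we obtain
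\begin{equation}\label{eq:core}
\frac{2e(G')}{n-\ell}>p,\qquad e(G')>\frac{(n-\ell)^2}4+\frac{\ell n}4.
\end{equation}

We first count cycles in nearly complete graphs. The proof is a switching argument of the kind used for the local lemma on random injections \cite{LuSz}. A \emph{labelled} cycle is a cycle with a first vertex and a direction.

\begin{lemma}\label{lem:complete}
Let $a$ be large and $3\le r\le a$. Suppose that a graph on $a$ vertices has at most $z$ non-edges, with at most $a/20$ at each vertex. Then it has at least $(a)_re^{-5zr/a^2}$ labelled $r$-cycles.
\end{lemma}

\begin{proof}
Consider injections $\varphi$ from $\mathbb Z_r$ to the vertex set. There are at most $2zr$ bad events, each of the form $(\varphi(i),\varphi(i+1))=(x,y)$ for a non-edge $xy$. Let $\mathcal S$ be the set of injections avoiding some given collection of bad events.

Fix a further bad event, and let $\varphi\in\mathcal S$ satisfy it. Compose $\varphi$ with the transposition of $x$ and a vertex $w\notin\{\varphi(i-1),x,y\}$. For at least $4a/5-3$ choices of $w$, all new consecutive pairs are edges, so the result lies in $\mathcal S$. Then do the same at position $i+1$. The final injection determines both transpositions and $\varphi$. Hence the event holds for at most a fraction $(4a/5-3)^{-2}\le2/a^2$ of $\mathcal S$. Excluding the bad events one at a time leaves at least $(a)_r(1-2/a^2)^{2zr}$ injections.
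\end{proof}

In the next three lemmas, $F$ is a graph on at most $n$ vertices with adjacency matrix $A$ and largest eigenvalue $\lambda=\Omega(n)$. Let $x$ be a corresponding nonnegative unit eigenvector. A vertex set $S$ is \emph{linked} if, for some constant $L$, any two vertices of $S$ are joined by $\Omega(n^{l-1})$ walks of some length $1\le l\le L$. If the ends are distinct, only $o(n^{l-1})$ of these walks repeat a vertex or have an internal vertex in a given set of size $o(n)$. We use this whenever we close a path of length $o(n)$.

\begin{lemma}\label{lem:perron}
Every entry of $x$ is $O(n^{-1/2})$. If $S$ is linked and $\sum_{v\in S}x_v^2=\Omega(1)$, then $x_u=\Theta(n^{-1/2})$ for all $u\in S$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $\lambda x_u\le\sqrt n$. It follows that $\sum_{v\in S}x_v=\Omega(\sqrt n)$. For $u\in S$ we have $Lx_u=\sum_{l=1}^L\lambda^{-l}(A^lx)_u=\Omega(1/n)\sum_{v\in S}x_v$.
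\end{proof}

Call $F$ \emph{admissible} if $\kappa=0$, $F$ is almost regular, $\lambda\ge p$, and all entries of $x$ are $\Theta(n^{-1/2})$. In an admissible graph, define a random path $v_0,v_1,\dots,v_{k-1}$ as follows. Choose $v_0=u$ with probability $x_u^2$. Given $v_0,\dots,v_t$, move to an unvisited neighbor $u$ of $v_t$ with probability
\begin{equation}\label{eq:step}
\frac{x_u}{\lambda x_{v_t}(1-h_t)},\qquad\text{where}\quad
h_t=\sum_{i<t:\ v_i\sim v_t}\frac{x_{v_i}}{\lambda x_{v_t}}=O(k/n).
\end{equation}
This is a self-avoiding version of Parry's maximum-entropy chain \cite{Parry}. Cuckler and Kahn \cite{CK} used self-avoiding walks in a similar way to count Hamilton cycles.

Each available step has probability $\Theta(1/n)$. Therefore a given vertex is visited with probability $o(1)$, and for $i<t$ the pair $(v_i,v_t)$ takes any given value with probability $O(n^{-2})$.

\begin{lemma}\label{lem:paths}
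Let $F$ be admissible and $2\le T<k$. Let $\theta$ be the average of $\Pr(v_i\sim v_t)$ over $0\le i<t<T$. If a family $\mathcal P$ contains $(v_0,\dots,v_T)$ with probability $1-o(1)$, then
\[
|\mathcal P|\ge\Omega(n\lambda^T)\,e^{-(\theta+o(1))k^2/n}.
\]
\end{lemma}

\begin{proof}
Since $F$ is almost regular and $\lambda\ge p$,
\[
\sum_{uv\in E(F)}(x_u-x_v)^2=\sum_vd(v)x_v^2-\lambda\le\sum_v(d(v)-p)x_v^2=o(n).
\]
By Cauchy--Schwarz, the sum of $|x_u/x_v-1|$ over ordered adjacent pairs is $o(n^2)$. Hence $Z=\sum_{t<T}h_t$ satisfies
\[
\mathbb EZ\le\frac{T^2}{2\lambda}(\theta+o(1))\le(\theta+o(1))\frac{k^2}n.
\]
As $Z\ge0$, the same bound holds conditionally on $\mathcal P$. The product of the probabilities \eqref{eq:step} telescopes, so each path has probability $O(n^{-1}\lambda^{-T})e^{(1+o(1))Z}$. Thus $|\mathcal P|\ge\Omega(n\lambda^T)\,\mathbb E[e^{-(1+o(1))Z}\mid\mathcal P]$, and Jensen's inequality completes the proof.
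\end{proof}

Say that the random path \emph{mixes in $W$ steps} if, with probability $1-o(1)$,
\begin{equation}\label{eq:mix}
\Pr(v_{t+W}\in S\mid v_0,\dots,v_t)=\Omega(1)
\end{equation}
uniformly for all $t<k-W$ and all vertex sets $S$ with $|S|\ge n/10$.

\begin{lemma}\label{lem:mix}
Let $F$ be admissible, with $n-o(n)$ vertices and minimum degree at least $n/5$. If the random path mixes in $W=o(k)$ steps, then $c_k(F)>\min\{B,Q\}$.
\end{lemma}

\begin{proof}
Take $T=k-1-W$. Each $v_i$ has at least $n/3$ non-neighbors with probability $1-o(1)$. So \eqref{eq:mix} gives $\theta\le1-2c$ for a constant $c>0$. Apply Lemma~\ref{lem:paths} to the paths for which \eqref{eq:mix} holds at time $T$.

Each continuation by $W$ steps has conditional probability $O(\lambda^{-W})e^{O(Wk/n)}$. Hence each of these paths has at least $\Omega(\lambda^W)e^{-o(k^2/n)}$ continuations ending at a neighbor of $v_0$. Dividing by $2k$, we obtain $c_k(F)\ge\Omega(p^k/k)e^{-(1-c)k^2/n}$. Now use Lemma~\ref{lem:est}(d).
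\end{proof}

\section{Graphs close to the two constructions}

\begin{definition}
A competitor is \emph{near-bipartite} if its vertices can be divided into two parts of size $p+o(n)$ with $o(n^2)$ edges inside the parts. It is \emph{near-disconnected} if they can be divided into two parts of size $p+o(n)$ with $o(n^2)$ edges between the parts.
\end{definition}

In either case, the number of edges forces all but $o(n^2)$ of the other pairs to be adjacent. The competitor is therefore almost regular and has a core.

\subsection{The near-bipartite case}

\begin{prop}\label{prop:bip}
A near-bipartite competitor has a subsequence of bipartite constructions.
\end{prop}

\begin{proof}
Let $(X,Y)$ be a maximum cut of $G'$, and let $s$ be the number of edges inside the parts. Both parts have size $p+o(n)$, and $o(n^2)$ cross pairs are missing. Every vertex has at least $n/10$ neighbors in the other part. By \eqref{eq:core}, we have $\ell n/4<s=o(n^2)$. We first show that
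\begin{equation}\label{eq:bip}
c_k(G)\ge\Omega(s/k)\,B\,e^{-o(k^2/n)}.
\end{equation}

Suppose that $\kappa>0$. All but $o(n)$ vertices miss only $o(n)$ vertices of the other part; call them typical. Fix an internal edge and a typical cross neighbor of each end, the two being distinct. Join these neighbors greedily by an alternating path of typical vertices, choosing the last vertex as a common neighbor. When $i$ vertices of a part have been used, there are at least $p-i-o(n)=\Omega(n)$ choices in that part. This gives $Be^{-o(n)}$ cycles and proves \eqref{eq:bip}.

Suppose that $\kappa=0$. Any two vertices are joined by $\Omega(n^{l-1})$ walks of cross edges for each fixed length $l\ge3$ of the appropriate parity. Thus $G'$ is admissible by \eqref{eq:core} and Lemma~\ref{lem:perron}. With probability $1-o(1)$, three given vertices $v_i,v_t,v_{t+1}$ of the random path span no internal edge. In that event $v_i$ is adjacent to at most one of the other two. Hence $\theta\le1/2+o(1)$.

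Apply Lemma~\ref{lem:paths} with $T=k-9$ to the paths that are vertex-disjoint from at least half of the internal edges. This family has probability $1-o(1)$ by Markov's inequality. A path with ends in different parts can be closed by nine cross edges in $\Omega(n^8)$ ways. A path with ends in the same part can be closed in $\Omega(sn^6)$ ways, using one internal edge and two cross paths of lengths $4,4$ or $3,5$. Division by $2k$ and Lemma~\ref{lem:est}(a) give \eqref{eq:bip}.

By Lemma~\ref{lem:est}(c), $k$ is short. Since $c_k(G)\le B$, inequality \eqref{eq:bip} gives $s\le n^{1/2+o(1)}$. Hence $\ell=0$, fewer than $s$ cross pairs are missing, and $|X|,|Y|=p+O(\sqrt s)$. An internal edge and the complete bipartite graph on $(X,Y)$ together contain $(1+o(1))B$ cycles of length $k$. Each missing pair destroys a fraction $O(1/n)$ of them. Therefore $c_k(G)\ge(1-o(1))sB$, which forces $s=1$.

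Thus $G$ is a balanced complete bipartite graph with one extra edge. If $n=2q+1$ and this edge lies in the smaller part, then
\[
\frac{c_k(G)}B=\frac{(q+1)(q-m)}{(q-1)(q-m+1)}>1,
\]
a contradiction.
\end{proof}

\subsection{The near-disconnected case}

Let $G$ be a near-disconnected competitor, and restrict its partition to $G'$. Move to the other part all $o(n)$ vertices with fewer than $n/10$ neighbors in their own part. We obtain parts $X,Y$ of size $p+o(n)$ in which every vertex has at least $n/20$ neighbors in its own part. Each part misses $o(n^2)$ pairs. So any two vertices of one part are joined inside it by $\Omega(n^{l-1})$ walks of each fixed length $l\ge3$. Let $s=o(n^2)$ now denote the number of cross edges.

\begin{lemma}\label{lem:fewcross}
We have $s=o(kn)$.
\end{lemma}

\begin{proof}
Suppose that $s=\Omega(kn)$. Then $\kappa=0$. Put $r=s/n^2$, and let $\lambda,\lambda_X,\lambda_Y$ be the largest eigenvalues of $G'$, $G'[X]$ and $G'[Y]$.

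If $\lambda_X\ge p+k$, then $G'[X]$ is admissible. Apply Lemma~\ref{lem:paths} with $T=k-3$ and $\theta\le1$, and close each path in $\Omega(n^2)$ ways. As $(1+k/p)^k=e^{(2+o(1))k^2/n}$, this gives $\Omega(p^k/k)$ cycles, contrary to Lemma~\ref{lem:est}(d). Hence $\lambda_X,\lambda_Y<p+k$.

We next show that $G'$ is admissible. The largest eigenvalue is at least the average degree, so \eqref{eq:core} gives $|X|\lambda_X+|Y|\lambda_Y\ge(n-\ell)p-2s$. The first assertion of Lemma~\ref{lem:perron} gives $\lambda=x^{\mathsf T}Ax\le\max\{\lambda_X,\lambda_Y\}+O(rn)$. Thus all three eigenvalues are within $O(rn)$ of $p$.

We may assume $\sum_{v\in X}x_v^2\ge1/2$. Let $y$ be the positive unit eigenvector of $G'[Y]$. By Lemma~\ref{lem:perron}, the entries of $y$ and the entries of $x$ on $X$ are $\Theta(n^{-1/2})$. Therefore
\[
(\lambda-\lambda_Y)\sum_{v\in Y}y_vx_v=\sum_{u\in X,\ v\in Y,\ u\sim v}x_uy_v=\Omega(rn).
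\]
It follows that $\sum_{v\in Y}x_v^2=\Omega(1)$, and Lemma~\ref{lem:perron} shows that $G'$ is admissible.

With probability $1-o(1)$, the random path contains an end of at most a quarter of the cross edges. Suppose first that $k=O(\sqrt n)$. Lemma~\ref{lem:paths} gives $\Omega(np^{k-7})$ such paths of length $k-7$. Each can be closed in $\Omega(sn^4)$ ways, either within one part or through an unvisited cross edge. Then $c_k(G)=\Omega(rp^k/k)=\Omega(p^{k-1})>B$, a contradiction.

We may therefore assume that $k^2/n\to\infty$. Let $W=\lfloor\gamma/r\rfloor$ for a small constant $\gamma>0$. Then $W\to\infty$ and $W=o(k)$. We show that the random path mixes in $W$ steps, which contradicts Lemma~\ref{lem:mix}. We use two facts, each conditional on the path up to a time $t'$.
\begin{enumerate}
\item[(i)] If $v_{t'}\in Y$, then the path remains in $Y$ for up to $W$ further steps with probability $\Omega(1)$. Indeed, the first step remains in $Y$ with probability $\Omega(1)$. Each later step uses a cross edge with probability $O(r)$, and $\gamma$ is small.
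\item[(ii)] If $v_{t'}\in X$ and at least half of the cross edges have both ends unvisited, then $v_{t'+4}\in Y$ with probability $\Omega(r)$. Indeed, there are $\Omega(sn^2)$ suitable continuations.
\end{enumerate}

Condition on a path $v_0,\dots,v_t$ meeting at most a quarter of the cross edges. Given $S$, we may assume by symmetry that $|S\cap Y|\ge n/20$. Put $t^*=t+W-3$. From any vertex of $Y$, three steps lead to $S$ with probability $\Omega(1)$. It is thus enough to prove that $\Pr(v_{t^*}\in Y)=\Omega(1)$.

This follows from (i) if $\Pr(v_{t'}\in Y)\ge1/2$ for some $t'\in[t,t^*]$. Otherwise the hypothesis of (ii) holds with probability at least $1/3$ at each such time. For $t'=t,t+4,\dots$ with $t'\le t^*-4$, consider the event that $v_{t'}\in X$ and $v_{t'+4},\dots,v_{t^*}\in Y$. These $\Omega(1/r)$ events are disjoint, and each has probability $\Omega(r)$ by (i) and (ii). This proves \eqref{eq:mix}.
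\end{proof}

\begin{prop}\label{prop:cliques}
A near-disconnected competitor has a subsequence of clique constructions.
\end{prop}

\begin{proof}
Let $v$ be a vertex incident with the largest number $\Delta$ of cross edges. Obtain $H$ from $G'$ by deleting the other $s'=s-\Delta$ cross edges. Every edge of $H$ lies within $X\cup\{v\}$ or $Y\cup\{v\}$. Write the sizes of these two sets as $(n+1-\ell)/2\pm j$, where $0\le j=o(n)$ and the first set is the larger. Together they span $((n-\ell)^2-1)/4+j^2$ pairs.

Put $z=j^2+s'$. By \eqref{eq:core}, at most $z$ of these pairs are missing, and $\ell\le4z/n$. From each set discard the $O(z/n)$ vertices with more than $n/100$ non-neighbors in it. Lemma~\ref{lem:complete} applies to the two remaining sets, whose sizes are $(n+1)/2\pm j-O(z/n)$.

Let $f(y)=(y)_k/(2k)$ and $\Phi(y)=f(\frac{n+1}2+y)+f(\frac{n+1}2-y)$. Put $j_0=a_0-(n+1)/2\in\{1,3/2\}$, so that $Q\le\Phi(j_0)$. When $k\le n/4$, all factors involved are $\Theta(n)$, and Lemma~\ref{lem:complete} yields
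\begin{equation}\label{eq:blocks}
c_k(H)\ge\Phi(j)\,e^{-O(zk/n^2)}.
\end{equation}

\begin{claim}
If $j\ge j_0+1$ and $s'=O(j^2)$, then $c_k(H)>Q$.
\end{claim}

Suppose that $k\le n/4$. All roots of $f$ and $f'$ lie in $[0,k-1]$. Hence $f'/f\ge k/n$ and $f''/f'\ge k/(2n)$ on $[k,n]$, and
\[
\frac{\Phi'(y)}{\Phi(y)}\ge\frac k{2n}\bigl(1-e^{-yk/n}\bigr)\qquad(0\le y\le j).
\]
Since $j_0\le3j/5$, integration gives
\begin{equation}\label{eq:gain}
\log\frac{\Phi(j)}{\Phi(j_0)}=\Omega\bigl(\min\{k,n/j\}\bigr)\cdot\frac{j^2k}{n^2}\qquad(j\ge j_0+1).
\end{equation}
Both $k$ and $n/j$ tend to infinity, so this gain exceeds the loss in \eqref{eq:blocks}.

If $k>n/4$, then $f(y+1)\ge1.9f(y)$ for integers $y=p+o(n)$. In particular, $Q\le1.3f(a_0)$. The larger remaining set has at least $a_0+\max\{1,j/3\}$ vertices, and Lemma~\ref{lem:complete} loses only a factor $e^{o(j)}$. So this set alone contains more than $Q$ cycles. The claim follows.

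If $s'=0$, the claim gives $j<j_0+1$. Hence $\ell=0$ and $G=H$. The number of edges forces $j=j_0$. So $G$ consists of $K_{a_0}$ and $K_{b_0}$, with one edge missing when $n$ is even. An edge of $K_{a_0}$ lies in more $k$-cycles than an edge of $K_{b_0}$, and therefore $G$ is a clique construction.

It remains to exclude $s'\ge1$. By the claim and Lemma~\ref{lem:fewcross}, we have $z=o(kn)$. Let $P$ be the number of pairs of disjoint cross edges. The cross edges do not form a star, so $P\ge1$. As in \cite{CFSW}, we complete each pair by a path in each part.

Let $X^*\subseteq X$ and $Y^*\subseteq Y$ consist of the vertices not discarded above. For $9\le i\le n/4+o(n)$, two given vertices of $X$ are joined by at least
\[
\Omega(n^{-2})(|X^*|)_i\,e^{-o(k^2/n)}
\]
paths with $i\le k$ vertices in $X$. To see this, choose a neighbor in $X^*$ of each end. Use Lemma~\ref{lem:complete} to choose a path on $i-6$ other vertices of $X^*$. Then attach that path through two unused common neighbors, each of which has $\Omega(n)$ choices. The same bound holds in $Y$.

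Take $i$ vertices from $X$ and $k-i$ from $Y$, where $1\le i-m\le\min\{\sqrt n,k/4\}$. We have $|X^*|=p+j+O(1+z/n)$ and $|Y^*|=p-j+O(1+z/n)$. Pairing the first $k-i$ factors gives
\[
(|X^*|)_i(|Y^*|)_{k-i}\ge\Omega\bigl((p)_i(p)_{k-i}\bigr)e^{-O(zk/n^2)}=\Omega(n^2B)\,e^{-o(k^2/n)}.
\]
The resulting cycles are distinct, and none lies in $H$. Thus
\begin{equation}\label{eq:mixed}
c_k(G)-c_k(H)\ge\Omega\bigl(Pn^{-2}\min\{\sqrt n,k\}\bigr)\,B\,e^{-o(k^2/n)}.
\end{equation}

By Lemma~\ref{lem:est}(c), $k$ is short. We also have
\begin{equation}\label{eq:inside}
c_k(H)\ge Q\exp\bigl(-O((k^2+s'k)/n^2)\bigr).
\end{equation}
For $j\ge j_0+1$, this follows from \eqref{eq:blocks} and \eqref{eq:gain}. For smaller $j$, use $\Phi'(0)=0$ and $\Phi''=O(k^2/n^2)\Phi$ in place of \eqref{eq:gain}. If $k\le\sqrt n$, then \eqref{eq:inside} gives $c_k(H)\ge(1-o(1))Q>B$. Hence $k>\sqrt n$, and \eqref{eq:mixed} gives $P\le n^{3/2+o(1)}$.

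If $s<n/5$, then $\binom{|X|}2+\binom{|Y|}2+s>(n-\ell)^2/4$ implies $j^2=\Omega(n)$, contrary to the claim. So $s\ge n/5$. Since $P\ge s(s-2\Delta)/2$, we have $\Delta\ge s/3$. Therefore $P\ge s'(\Delta-1)=\Omega(s'n)$ and $s'\le n^{1/2+o(1)}$. Now \eqref{eq:mixed} and \eqref{eq:inside} give
\[
c_k(G)\ge\bigl(1-n^{-1+o(1)}\bigr)Q+n^{-1/2-o(1)}B>\min\{B,Q\},
\]
a contradiction.
\end{proof}

\section{Weighted reduced graphs and almost regularity}

Let $G$ be a competitor. We write $\alpha\gg\beta$ when the constant $\beta$ is chosen sufficiently small in terms of $\alpha$. Given $\tau\gg\varepsilon>0$, the regularity lemma \cite{Sz} provides an equitable $\varepsilon$-regular partition $V_1,\dots,V_M$ with $1/\varepsilon\le M=O(1)$. Along a subsequence, $M$ and the set of regular pairs are fixed, and all densities converge.

If $(V_i,V_j)$ is regular with limiting density at least $2\tau$, let $w_{ij}$ be that limit minus $\tau$. Put $w_{ij}=0$ otherwise, including when $i=j$. Let $d_i=M^{-1}\sum_jw_{ij}$. Regularity gives
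\begin{equation}\label{eq:reduced}
\sum_i\sum_{v\in V_i}|d(v)-nd_i|=O(\tau n^2),\qquad
\frac12-O(\tau)\le\frac1M\sum_id_i\le\frac12.
\end{equation}
Pairs of weight zero contain $O(\tau n^2)$ edges. The implicit constants here are absolute.

For a component $J$ of the graph of positive weights, define
\[
\alpha=\frac{|J|}M,\qquad\mu=\frac1M\sum_{i\in J}d_i,\qquad D=\frac\mu\alpha,\qquad
E=\frac1{M\mu}\sum_{i\in J}d_i\log d_i,
\]
where $E$ is used only if $\mu>0$. We have $d_i\le\alpha$ on $J$, and $D\le\alpha/2$ if $J$ is bipartite. Since $(t\log t)''\ge1$ on $(0,1]$,
\begin{equation}\label{eq:jensen}
E\ge\log D+\frac1{2D|J|}\sum_{i\in J}(d_i-D)^2.
\end{equation}

We need the following embedding result.

\begin{lemma}[Huang, Lu, Yang and Chen {\cite[Lemma 13]{HLYC}}]\label{lem:lift}
Let $\sigma,\tau,\nu\gg\varepsilon$, and let $k$ and the disjoint sets $V_i$ be sufficiently large. Let $(i_1,\dots,i_k)$ be a cyclic word in which $i$ occurs $b_i\le(1-\sigma)|V_i|$ times. Suppose that each pair $(V_{i_t},V_{i_{t+1}})$ is $\varepsilon$-regular with density at least $w_{i_ti_{t+1}}\ge\tau$. Then at least
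\[
e^{-\nu k}\prod_tw_{i_ti_{t+1}}\prod_i(|V_i|)_{b_i}
\]
labelled $k$-cycles have their $t$th vertex in $V_{i_t}$ for every $t$.
\end{lemma}

The next lemma is a form of the entropy count in \cite{HLYC} that also allows $k=o(n)$.

\begin{lemma}\label{lem:template}
Let $\eta\gg\tau\gg\varepsilon$. If $J$ is a non-bipartite component and $\zeta=\kappa\max_{i\in J}d_i/\mu\le1-\eta$, then
\[
\log c_k(G)\ge k\bigl(\log n+E+g(\zeta)-\tau\bigr).
\]
The same holds if each weight is first decreased by at most half.
\end{lemma}

\begin{proof}
The Markov chain on $J$ with transition probabilities $w_{ij}/(Md_i)$ is irreducible and aperiodic. Its stationary distribution is $\pi_i=d_i/(M\mu)$. Start it at a fixed state. With probability $\Omega(1)$, it returns at time $k$ after visiting each $i$ a total of $b_i=k\pi_i+o(k)$ times. Summing over the corresponding words,
\[
\sum\prod_tw_{i_ti_{t+1}}\ge M^ke^{kE-o(k)}.
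\]
For these words $b_i/|V_i|\le\zeta+o(1)$, so $\prod_i(|V_i|)_{b_i}\ge(n/M)^ke^{kg(\zeta)-o(k)}$. Apply Lemma~\ref{lem:lift} with parameters $\eta/2,\tau/2,\tau/2$, and divide by $2k$.
\end{proof}

\begin{prop}\label{prop:regular}
Every competitor is almost regular.
\end{prop}

\begin{proof}
Suppose that $\sum_v|d(v)-p|\ge2\delta n^2$ for a small constant $\delta>0$. Choose $\delta\gg\rho\gg\eta\gg\tau\gg\varepsilon$. By \eqref{eq:reduced}, the average of $|d_i-1/2|$ is at least $\delta$, and so some $d_i$ exceeds $1/2+\delta/3$. By Lemmas~\ref{lem:est}(b) and~\ref{lem:template}, we reach a contradiction once we find a non-bipartite component, possibly with decreased weights, such that
\begin{equation}\label{eq:goal}
\max_{i\in J}d_i\le2(1-\eta)\mu,\qquad E\ge\log\tfrac12+\eta.
\end{equation}
Any component with $D\ge1/2+\eta$ has these properties. Assume there is none.

Let $J$ contain an index with $d_i>1/2+\delta/3$. Then $\alpha>1/2+\delta/3$, so all degrees outside $J$ are below $1/2-\delta/3$. By \eqref{eq:reduced},
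\[
\alpha=1-O(\eta/\delta),\qquad\mu=\tfrac12-O(\eta/\delta).
\]
If $J$ were bipartite, both classes would have relative size $1/2+O(\sqrt{\eta/\delta})$, contrary to the choice of $J$. Moreover, \eqref{eq:jensen} gives $E\ge\log\frac12+\delta^2/2$.

As in \cite{HLYC}, we decrease some weights to relieve the clusters of largest degree. Let $U=\{i\in J:d_i>0.99\}$ and $u=|U|/M$. From $1.98u-u^2\le\mu\le1/2$ we get $u<0.3$. Define $w''$ on $J$ by keeping some weights of $w$ and setting the others to zero.
\begin{itemize}
\item If $u\le0.28$, keep the pairs disjoint from $U$. Then $\mu''\ge\mu-2u+u^2$, and $d_i''=0$ on $U$.
\item If $u>0.28$, keep the pairs with exactly one end in $U$. Then $\mu''\ge2u(0.99-u)$, and $d_i''\le1-u$ on $U$.
\end{itemize}
In both cases $2\mu''-d_i''\ge0.03$ on $U$.

Put $w'=(1-\rho)w+\rho w''$. On $U$ we have $2\mu'-d_i'\ge0.03\rho-O(\eta/\delta)$. Elsewhere in $J$ we have $d_i'\le0.99$, while $2\mu'\ge0.995$. Each degree changes by at most $\rho$, so $E$ changes by $O(\sqrt\rho)$. Hence $w'$ satisfies \eqref{eq:goal}.
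\end{proof}

\section{Graphs far from the two constructions}

We use a division into cases that is familiar from the study of Dirac graphs; see \cite{KLS}. For vertex sets $X$ and $Y$, which may overlap, let $e(X,Y)$ count the adjacent pairs in $X\times Y$.

\begin{prop}\label{prop:far}
Every competitor has a near-bipartite or near-disconnected subsequence.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:regular}, $G$ is almost regular. Suppose first that there are sets $X,Y$ of size at least $p-o(n)$ with $e(X,Y)=o(n^2)$. If $|X\cap Y|=o(n)$, then $G$ is near-disconnected. If $|X\cap Y|=\Omega(n)$, some vertex of degree $p+o(n)$ has only $o(n)$ neighbors in $X\cup Y$. Hence $|X\cup Y|\le p+o(n)$, and $X$ spans $o(n^2)$ edges. It follows that $p^2-o(n^2)$ edges leave $X$, so $G$ is near-bipartite.

We may therefore assume that, for some constant $c>0$,
\begin{equation}\label{eq:dense}
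e(X,Y)\ge cn^2\quad\text{whenever }|X|,|Y|\ge(1/2-c)n.
\end{equation}
We show that this is impossible.

Let $\kappa=0$. Every vertex of $G'$ has $\Omega(n)$ neighbors whose degree in $G'$ is at least $(1/2-c)n$. Applying \eqref{eq:dense} to their neighborhoods shows that any two vertices are joined by $\Omega(n^4)$ walks of length five. Thus $G'$ is admissible, and its random path mixes in five steps. This contradicts Lemma~\ref{lem:mix}.

Let $\kappa>0$, and take a reduced graph with $c,\kappa\gg\tau$. Almost regularity gives $d_i\le1/2$ for every $i$. By \eqref{eq:reduced}, some component $J$ has $\alpha\ge D\ge1/2-O(\tau)$. If $\alpha<0.6$, the average degree outside $J$ is also at least $1/2-O(\tau)$. Then $1-\alpha\ge1/2-O(\tau)$, and the clusters inside and outside $J$ violate \eqref{eq:dense}. If $J$ is bipartite, each class has relative size $1/2+O(\sqrt\tau)$, and either class violates \eqref{eq:dense} with $X=Y$.

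So $J$ is non-bipartite and $\alpha\ge0.6$. This gives $\zeta\le1.8\kappa\le0.9$. By \eqref{eq:jensen} and Lemma~\ref{lem:template},
\[
\log c_k(G)\ge k\bigl(\log p+g(1.8\kappa)-O(\tau)\bigr)>\log Q,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that no constant $k_0$ has the stated property. Then there is a sequence of graphs with $k\to\infty$ and $c_k(G)\le\min\{B,Q\}$, none of which is a bipartite or clique construction. This sequence is a competitor. By Proposition~\ref{prop:far}, a subsequence is near-bipartite or near-disconnected. Proposition~\ref{prop:bip} or Proposition~\ref{prop:cliques} then gives a contradiction.

The two constructions show that $h(n,k)\le\min\{B,Q\}$, so equality holds for odd $k$ with $k_0\le k\le\lfloor n/2\rfloor+2$. For larger $k$, both $Q$ and $h(n,k)$ are zero. The finitely many odd $k<k_0$ are covered by Theorem~\ref{thm:Mubayi} once $n$ exceeds an absolute constant.
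\end{proof}

\end{document}
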